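# Searching for a Hidden $f_0(1370)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Which scalar meson is left over as a glueball candidate depends on the existence of $f_0(1370)$. The absence of a resonance circle in the $\pi\pi$ S wave has been used to limit its $\pi\pi$ branching ratio to $B<0.1$, whereas dispersive analyses find a pole. We replace the circle criterion by an inequality valid for any background and any number of channels and overlapping resonances. For every rational inelastic Argand curve it is optimal within a factor 3 in $B/(1-B)$, and for a class of two-channel amplitudes it is exactly optimal. For an amplitude built from the published parameters of the broad scalar and $f_0(1500)$, the best derivable limit on a state of mass 1370 MeV and width 200 MeV lies between 0.38 and 0.45. The limit 0.1 therefore does not follow from the missing circle. A second sharp inequality shows under which additional assumption it does hold.

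## Expectations for $f_0(1370)$ in $\pi\pi$ scattering

Three kinds of results bear on this state.

1. Phase shift analyses: Ochs [1] describes the isoscalar S wave up to 1800 MeV by a broad state, $f_0(980)$ and $f_0(1500)$. An isolated resonance traces a circle of diameter $B$ in the Argand diagram. As no further circle is seen, he excludes $B>0.1$ near 1370 MeV. The limit was later quoted at 95% confidence and as independent of the parametrisation [2]. Bugg's fit [3] has a circle of diameter about 0.25.

2. Dispersion relations: Peláez, Rodas and Ruiz de Elvira [4] find a pole near $(1245-300i)$ MeV. A recent update [5] confirms it and illustrates that a resonance need not trace a full circle.

3. Studies of overlapping states: Residues are enhanced by neighbouring poles [6]. The poles found depend on the parametrisation [7] and on ambiguities in reconstructing the amplitude [8].

To our knowledge, none of these works determines how large $B$ can be when the complex elastic amplitude is given. That is the question answered here. All results are analytic, and no data are refitted.

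## The scalar spectrum and the branching ratio of a pole

In the mixing scheme of Amsler and Close [9], $f_0(1370)$ is one of three isoscalars which share a glueball. In the scheme of Minkowski and Ochs [10] it is absent and the broad state is the glueball. The choice is still debated [11]. Since the candidates overlap strongly, we need a definition of $B$ that does not rely on a Breit-Wigner form.

Let $N$ channels be open in the mass interval from which the pole is approached, with $\pi\pi$ as channel 1. As in [1], multi-pion states are represented by effective channels. We write
$$S_{ij}=\delta_{ij}+2i\sqrt{\rho_i\rho_j}\,T_{ij},\qquad f=S_{11}=\eta e^{2i\delta}.$$
We assume that $S$ is symmetric, unitary on this interval, and analytic and bounded for ${\rm Im}\,s>0$.

For real $s$ put $\Lambda=\max(1,\|S\|)$. Then $\Lambda=1$ above the $N$ thresholds. Below them, and on the left-hand cut, $\Lambda$ may be larger. If $S$ is rational and unitary on the whole real axis we call it a *constant-width amplitude*.

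On the adjacent sheet $S$ is continued by $[\,\overline{S(\bar s)}\,]^{-1}$. A pole at $\bar z=M^2-iM\Gamma$ therefore corresponds to $\det S(z)=0$. We consider poles for which $S(z)$ has exactly one null vector $u$, normalised to unit length. The leading Laurent coefficient is then proportional to $\bar u\bar u^T$, and in terms of the pole couplings $g_j$
$$B=|u_1|^2=\frac{|\rho_1g_1^2|}{\sum_j|\rho_jg_j^2|},\qquad r\equiv\frac{B}{1-B}. \tag{1}$$
This is the normalised residue definition of the branching ratio [12].

We denote the average with the line shape of the state by
$$\langle Y\rangle=\frac1\pi\int_{-\infty}^{\infty}ds\,\frac{{\rm Im}\,z}{|s-z|^2}\,Y(s).$$
The Poisson-Jensen inequality states that $|\phi(z)|\le\exp\langle\ln|\phi|\rangle$ for bounded analytic $\phi$. Equality holds for rational $\phi$ without zeros in the open upper half plane. Applying the inequality to $\phi_1+e^{i\alpha}\phi_2$, with $\alpha$ chosen to align the two terms at $z$, gives
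$$|\phi_1(z)|+|\phi_2(z)|\le\exp\langle\ln(|\phi_1|+|\phi_2|)\rangle. \tag{2}$$

## Limits on a hidden resonance from $\pi\pi\to\pi\pi$

***A limit for arbitrary background.*** Let $f_0$ be any rational trial function, bounded in the upper half plane, with poles $\bar z_k$ counted with multiplicity. In practice $f_0$ is a fit to the data. Define
$$F=|f(z)|,\qquad V=\prod_k\frac{|z-z_k|}{|z-\bar z_k|},\qquad A=\exp\langle\ln R\rangle,\qquad L=\exp\langle\ln\Lambda\rangle,$$
where
$$R=\begin{cases}1-\eta^2+|f-f_0|&\text{where }\Lambda=1,\\ \Lambda+\Lambda^2(1+|f_0|)&\text{elsewhere.}\end{cases}$$

**Result 1.** *Whatever other poles are present,*
$$B\,F\,(F+V)\le(1-B)\,A,\qquad B\le1-F/L. \tag{3}$$

*Proof.* If $B=1$ then $F=0$ and there is nothing to prove. Otherwise write, up to a phase, $u=\sqrt B\,e_1+\sqrt{1-B}\,v$, with a unit vector $v$ orthogonal to $e_1$. Put
$$X=\begin{pmatrix}f&g\\ g&h\end{pmatrix},\qquad g=e_1^TSv,\quad h=v^TSv,\quad \Delta=fh-g^2 .$$
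Then $\|X\|\le\|S\|$, and $S(z)u=0$ gives
$$g(z)=-\sqrt r\,f(z),\qquad h(z)=r f(z),\qquad\Delta(z)=0. \tag{4}$$
Hence $\|X(z)\|=F(1+r)=F/(1-B)$. Applied to the matrix elements of $S$, the Poisson-Jensen inequality gives $\|S(z)\|\le L$. This proves the second limit.

For the first, expanding $|g|^4=|fh-\Delta|^2$ shows that
$$|h-\bar f\Delta|^2=|g|^4+(1-|f|^2)(|h|^2-|\Delta|^2).$$
Also $\det(1-X^\dagger X)=1-|f|^2-2|g|^2-|h|^2+|\Delta|^2$. Together these give
$$(1-|f|^2-|g|^2)^2-|h-\bar f\Delta|^2=(1-|f|^2)\det(1-X^\dagger X). \tag{5}$$
Wherever $\|X\|\le1$ we therefore have
$$|h-\bar f\Delta|+|g|^2\le1-|f|^2. \tag{6}$$

Now let $d_0=\prod_k(s-z_k)/(s-\bar z_k)$ and
$$\Phi(s)=d_0(s)\left[h(s)-\overline{f_0(\bar s)}\,\Delta(s)\right].$$
The zeros of $d_0$ cancel the poles of $\overline{f_0(\bar s)}$, so $\Phi$ is bounded and analytic. On the real axis $|\Phi|=|h-\bar f_0\Delta|$.

Where $\Lambda=1$, Eq. (6) and $|\Delta|\le1$ give $|\Phi|+|g|^2\le R$. Elsewhere the same follows from $|g|,|h|\le\Lambda$ and $|\Delta|\le\Lambda^2$. At $z$, Eq. (4) gives $|\Phi|+|g|^2=rF(V+F)$. Inequality (2) for $\Phi$ and $g^2$ completes the proof. ∎

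No continuation to an unphysical sheet is needed to evaluate (3). The number $F$ is a physical-sheet quantity, and it satisfies
$$F\ge|f_0(z)|-\exp\langle\ln|f-f_0|\rangle .$$
Unmeasured parts of the axis enter only through logarithms, weighted with the tails of the line shape.

For an isolated Breit-Wigner resonance of elasticity $x$, the choice $f_0=f$ gives $F=1-x$, $V=0$ and $A=x(1-x)$. Both limits then read $B\le x$, which is the circle rule.

Inequality (6) is known from the geometry of the tetrablock [13]. Poisson constraints on null vectors are familiar in control theory [14], and the weaker form of (3) without $V$ is closely related to a kernel norm formula of Sarason [15]. The term $V$, which comes from the symmetry of $S$, is what makes the limit attainable.

***Hiding a pole.*** Take an amplitude whose channels are divided into kept ones, including $\pi\pi$, and auxiliary ones. Suppose that at $z$ the kept block has exactly one null vector $u$. Two operations turn $u$ into the decay vector of a pole.

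1. Multiply the row and the column of each auxiliary channel by $b=(s-z)/(s-\bar z)$. This preserves unitarity and symmetry and leaves the kept block unchanged. All other elements now vanish at $z$.

2. For each auxiliary channel $n$ in turn, with small real $\tau\ne0$ and $i,j\neq n$, replace
$$S_{ij}\to S_{ij}-\frac{\tau S_{in}S_{nj}}{1+\tau S_{nn}},\qquad S_{in}\to\frac{\sqrt{1-\tau^2}\,S_{in}}{1+\tau S_{nn}},\qquad S_{nn}\to\frac{S_{nn}+\tau}{1+\tau S_{nn}}. \tag{7}$$
This multiplies row and column $n$ of the K matrix by $\sqrt{(1-\tau)/(1+\tau)}$, so it preserves unitarity, symmetry and threshold behaviour. Since $S$ is bounded, no physical-sheet pole appears for small $\tau$.

The final $S(z)$ is the direct sum of the original kept block and $\tau$ times a unit matrix. Its only null vector is $u$. The kept block has changed by $O(\tau)$, uniformly in the upper half plane and on its boundary. As $\tau\to0$ the pole merges with one or more partners, and their contributions to the kept block cancel.

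For a channel with threshold $s_n$, put $k=\sqrt{s-s_n}$ and $k_z=k(z)$, and use instead
$$b=\frac{(k-k_z)(k+\bar k_z)}{(k-\bar k_z)(k+k_z)}.$$
This factor has no physical-sheet pole. It has modulus 1 above threshold, equals 1 at threshold and is real below it, so the unitarity relations below threshold are kept as well.

A suitable starting point can be made from a given coupled-channel fit. Write the fit as
$$S^0=\begin{pmatrix}C&g\\ g^T&h\end{pmatrix},\qquad \det C(z)\ne0,$$
where $C$ contains the measured channels and the last channel is unmeasured, say $4\pi$. Add a second, decoupled $4\pi$ channel with the same threshold and elastic element $\gamma(s)$. Rotate the two $4\pi$ channels by an angle $\theta$, and declare one of them auxiliary. The kept block is
$$\begin{pmatrix}C&g\cos\theta\\ g^T\cos\theta&h\cos^2\theta+\gamma\sin^2\theta\end{pmatrix},$$
with determinant $\cos^2\theta\,\det S^0+\gamma\sin^2\theta\,\det C$.

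This determinant vanishes at $z$ if the phase of $\gamma(z)$ makes the two terms opposite and $\tan^2\theta=|\det S^0/(\gamma\det C)|$. The null vector is
$$u\propto(-\cos\theta\;C^{-1}g,\ 1).$$
The whole measured block $C$, which may include $K\bar K$ and $\eta\eta$, changes only by $O(\tau)$. For a two-channel fit with $d=\det S^0$ we obtain
$$r=\frac{|g(z)|^2}{F\,\big(F+|d(z)/\gamma(z)|\big)}. \tag{8}$$

For constant widths, $\gamma$ is a constant phase. With a threshold we take $\gamma=[(\mu+ik)/(\mu-ik)]^2$. As $\mu$ runs through $(0,\infty]$, the phase of $\gamma(z)$ takes every value, while
$$|\gamma(z)|\ge\frac{1-\sin\varphi}{1+\sin\varphi},\qquad\varphi=\arg k_z. \tag{9}$$

***The best possible limit.*** Let the rational function $f_0$ satisfy $|f_0|\le1$ in the upper half plane, with $f_0(z)\ne0$ and $|f_0|\not\equiv1$ on the axis. Consider all constant-width amplitudes, with any number of channels, that have a pole at $\bar z$ and obey $|f-f_0|\le\epsilon$ on the real axis. Let $B_*$ be the limit for $\epsilon\to0$ of the supremum of their $B$, and put $r_*=B_*/(1-B_*)$.

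Thus $B_*$ is the best limit that can be derived in this class from arbitrarily precise elastic data. From now on $F=|f_0(z)|$ and $A=\exp\langle\ln(1-|f_0|^2)\rangle$.

**Result 2.** *For every such $f_0$,*
$$\frac{A}{F(2F+A)}\le r_*\le\min\left\{\frac{A}{F(F+V)},\ \frac{1-F}{F}\right\}, \tag{10}$$
*and the two sides differ by at most a factor 3. If $f_0$ is the elastic element of a two-channel constant-width amplitude whose $S_{12}$ has no zero for ${\rm Im}\,s>0$, then*
$$r_*=\frac{A}{F(F+V)}. \tag{11}$$

*Proof.* We have $L=1$, $|f(z)-f_0(z)|\le\epsilon$ and $R\le1-|f_0|^2+3\epsilon$. The upper limit follows from (3) by monotone convergence.

For (11), use the given two-channel amplitude as $S^0$. On the axis $|g|^2=1-|f_0|^2$, and $g$ has no zeros above it, so $|g(z)|^2=A$. Unitarity gives $h(s)=d(s)\overline{f_0(\bar s)}$. Since $h$ is analytic, $d$ vanishes at every $z_k$, and so $|d(z)|\le V$. Equation (8) with $|\gamma|=1$ then yields $r_*\ge A/[F(F+V)]$, which meets the upper limit.

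For the general lower limit, factorise $1-|f_0|^2=|a|^2$ on the axis, with $a$ rational and free of zeros and poles above it (Fejér-Riesz). Then $|a(z)|^2=A$. Take
$$X=\begin{pmatrix}f_0&ca\\ ca&h\end{pmatrix},\qquad c^2=\frac{F}{2F+A},\qquad h=\frac{c^2a(z)^2}{f_0(z)},$$
with constants $c>0$ and $h$. Note that $|h|=1-2c^2$. On the axis
$$|h-\bar f_0\det X|+c^2|a|^2\le(|h|+2c^2)|a|^2=1-|f_0|^2 .$$
Where $|f_0|<1$, Eq. (5) gives $\det(1-X^\dagger X)\ge0$, and the first diagonal element of $1-X^\dagger X$ is positive. By continuity $\|X\|\le1$ on the whole axis.

Darlington's theorem [16] states that such a rational contraction is the upper left block of a rational matrix $U$ which is analytic above the axis and unitary on it. The matrix
$$\frac12\begin{pmatrix}U+U^T&U^T-U\\ U-U^T&-U-U^T\end{pmatrix}$$
is symmetric. It is unitary, being a rotation of $\left(\begin{smallmatrix}0&U\\ U^T&0\end{smallmatrix}\right)$, and its upper left block is again $X$.

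By construction $X(z)$ has exactly one null vector, with $r=c^2A/F^2$. Treating all other channels as auxiliary and hiding the pole gives the lower limit in (10).

Finally, put $m=\max(F,F^2/A)$. The left side of (10) is at least $1/(3m)$ and the right side at most $1/m$. ∎

The exact case includes the usual constant-width K matrices $K_{ij}=\sum_k g_i^kg_j^k/(m_k^2-s)$ with two coupled channels, provided there are at most two poles or all products $g_1^kg_2^k$ have one sign. Indeed $S_{12}=2iK_{12}/\det(1-iK)$, and under these conditions $K_{12}$ has only real zeros.

***One additional pole.*** A stronger limit holds if the other poles of the true amplitude are counted.

**Result 3.** *Let a constant-width amplitude have a simple pole at $\bar z$, and let the trial function $f_0$ be regular there. Let $W$ be the product of $|z-w|/|z-\bar w|$ over the other poles $\bar w$ of $f-f_0$, with multiplicity. Then*
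$$B\le\frac{\exp\langle\ln|f-f_0|\rangle}{W}\le\frac{\epsilon}{W},\qquad\epsilon=\sup_{s\ {\rm real}}|f-f_0|, \tag{12}$$
*and equality is attained.*

*Proof.* Near $z$ we have $S^{-1}\simeq uu^T/[\beta(s-z)]$ with $\beta=u^TS'(z)u$. The function $u^TSu$ is bounded by 1 and vanishes at $z$, so the Schwarz lemma gives $|\beta|\le1/(2\,{\rm Im}\,z)$. Hence
$$|{\rm Res}_{\bar z}f|\ge2B\,{\rm Im}\,z. \tag{13}$$
As is usual in analytic extrapolation [17], we remove the poles by unimodular factors. The function
$$\frac{s-z}{s-\bar z}\;\prod_w\frac{s-w}{s-\bar w}\;\overline{(f-f_0)(\bar s)}$$
is bounded and analytic in the upper half plane. Its modulus is $|f-f_0|$ on the axis and, by (13), at least $WB$ at $z$. The Poisson-Jensen inequality gives (12).

For equality, let $\zeta=e^{i\alpha}(s-z_1)/(s-\bar z_1)$, with $\alpha$ chosen so that $\zeta(z)=V>0$. For $0<q<1$ put
$$b=\frac{\zeta-V}{1-V\zeta},\qquad b'=\frac{\zeta+q}{1+q\zeta},\qquad B=\frac{q}{V+q},\qquad\epsilon=\frac{Vq}{1+Vq}.$$
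Take $S=b\,uu^T+b'\,vv^T$ with real orthonormal two-vectors $u,v$ and $u_1^2=B$. Clearing denominators verifies
$$f=Bb+(1-B)b'=(1-\epsilon)\,\zeta+\epsilon\,\zeta\,b\,b'. \tag{14}$$
So $f$ stays at distance exactly $\epsilon$ from the single circle $f_0=(1-\epsilon)\zeta$. Here $W=V(V+q)/(1+Vq)$, and therefore $BW=\epsilon$. ∎

An error of constant modulus, as in (14), is the known signature of optimal rational approximation [18]. In this example
$$r=\frac{\epsilon}{(1-\epsilon)V^2}. \tag{15}$$

A circle of diameter 0.1 in the Argand diagram of $(f-1)/2i$ has radius 0.1 in $f$, so the tolerance of [1] corresponds to $\epsilon=0.1$. If all other resonances keep their fitted positions and residues, then $W=1$ and (12) is precisely the limit of [1]. If their residues may change, the limit is weakened by $1/V$. If their positions may change too, a second factor of the same kind appears.

## Consequences for $f_0(1370)$ and the glueball interpretation

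***Numerical limits.*** We use the resonance parameters of [1] in constant-width form,
$$f_j=1-x_j+x_j\frac{s-z_j}{s-\bar z_j}.$$
In GeV units the broad state has $z_1=1.21+1.595i$ and $x_1=0.85$, and $f_0(1500)$ has $z_2=2.280+0.133i$ and $x_2=0.38$.

For $f_0=f_1$ the exact formula (11) applies, with $A=4x_1(1-x_1)({\rm Im}\,z_1)^2/|z-\bar z_1|^2$. For the product $f_0=f_1f_2$ we use (10). Factorising $1-|f_1f_2|^2$ gives
$$A=\frac{1.314\,|z-2.267+0.218i|^2}{|z-\bar z_1|^2\,|z-\bar z_2|^2}.$$

The table shows the results for $M=1370$ MeV with two widths, and for the pole of [4].

| | $\Gamma=200$ MeV | $\Gamma=400$ MeV | pole of [4] |
|---|---|---|---|
| $z$ (GeV$^2$) | $1.877+0.274i$ | $1.877+0.548i$ | $1.460+0.747i$ |
| $f_1$: $F,\ V,\ A$ | 0.541, 0.746, 0.329 | 0.390, 0.553, 0.258 | 0.189, 0.375, 0.234 |
| $f_1$: exact $B_*$ | **0.32** | **0.41** | **0.69** |
| $f_1f_2$: $F,\ V,\ A$ | 0.478, 0.556, 0.401 | 0.349, 0.404, 0.308 | 0.178, 0.320, 0.259 |
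| $f_1f_2$: range of $B_*$ | **0.38–0.45** | **0.46–0.54** | **0.70–0.75** |
| $B$ from (15), $\epsilon=0.1$ | 0.17 | 0.27 | 0.44 |

The last row refers to a single additional pole, hidden behind a circle whose pole is that of the broad state.

An elastic factor for $f_0(980)$ would reduce $F$ and $V$ and leave $A$ unchanged, which raises both sides of (10). Finite experimental errors can only increase the allowed $B$. By (13), the lower limits also hold for simple poles if $B$ is defined by the unnormalised residue.

***Thresholds do not remove the effect.*** Consider the broad state with energy-dependent widths,
$$S^0_{ij}=\delta_{ij}+\frac{2i\sqrt{G_iG_j}}{1.21-s-iG_1-iG_2},\qquad G_j=G_j^0\sqrt{\frac{s-s_j}{1.877-s_j}},$$
where $G^0_1=1.356$, $G^0_2=0.239$, $s_1=4m_\pi^2$ and $s_2=1$. This amplitude is exactly elastic below 1 GeV. It has no physical-sheet pole, because the denominator is positive for real $s\le s_1$ and has negative imaginary part elsewhere in the closed upper half plane.

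At $z=1.877+0.274i$ we find $F=0.574$, $|d|=0.797$ and $|g|^2=0.352$, while (9) gives $|\gamma|>0.73$. By (8), a pole with $B>0.26$ can be added while the elastic amplitude changes arbitrarily little at all energies.

***Implications for the glueball argument.***

1. The limit $B<0.1$ of [1,2] depends on the parametrisation. By (10), a limit of 0.1 from the elastic amplitude alone would require $A\le F^2/4$. For the amplitudes in the table $A$ exceeds this by a factor of four or more.

2. A missing circle is compatible with a broad pole of large elasticity. One additional pole at the position found in [4], with $B=0.44$, stays within the tolerance used in [1].

3. The missing circle therefore does not establish that the broad state is supernumerary, which was one of the arguments for calling it a glueball. The two-photon argument of [1] is not examined here.

The numbers above refer to model amplitudes based on the fit in [1]. A limit with a confidence level would require evaluating (3) on the data, together with a bound on $\Lambda$ below threshold. The constructed amplitudes are unitary, symmetric and analytic, but crossing has not been imposed on them, and we do not claim that QCD realises them.

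In conclusion, the elastic amplitude limits the branching ratio of any pole through Eq. (3), without assumptions about other resonances. Equations (10) and (11) show how close this limit is to the best possible one. For a 200 MeV wide $f_0(1370)$ above the broad scalar and $f_0(1500)$, the best possible limit is about 40%. A limit of 10% needs further information, such as the positions and residues of all other poles or a measurement of the remaining inelastic channels.

## References

1. W. Ochs, *Searching for the Scalar Glueball*, arXiv:0805.0997.
2. W. Ochs, J. Phys. G **40**, 043001 (2013), arXiv:1301.5183; see also arXiv:1001.4486.
3. D. V. Bugg, Eur. Phys. J. C **52**, 55 (2007), arXiv:0706.1341.
4. J. R. Peláez, A. Rodas and J. Ruiz de Elvira, Phys. Rev. Lett. **130**, 051902 (2023), arXiv:2206.14822.
5. J. R. Peláez, P. Rabán and J. Ruiz de Elvira, arXiv:2512.09033.
6. S. Ceci, R. Omerović, H. Osmanović, M. Uroić and B. Zauner, arXiv:2607.00778.
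7. N. Hüsken, E. S. Swanson and A. Szczepaniak, arXiv:2601.09844.
8. A. Švarc, arXiv:2611.04542.
9. C. Amsler and F. E. Close, Phys. Lett. B **353**, 385 (1995).
10. P. Minkowski and W. Ochs, Eur. Phys. J. C **9**, 283 (1999).
11. C. Chevalier and V. Mathieu, arXiv:2609.16790.
12. V. Burkert et al., arXiv:2207.08472.
13. A. A. Abouhajar, M. C. White and N. J. Young, J. Geom. Anal. **17**, 717 (2007).
14. G. I. Gómez and G. C. Goodwin, Automatica **32**, 499 (1996).
15. D. Sarason, *Sub-Hardy Hilbert Spaces in the Unit Disk* (Wiley, 1994).
16. B. D. O. Anderson and S. Vongpanitlerd, *Network Analysis and Synthesis* (Prentice Hall, 1973); for symmetric extensions see L. Baratchart, P. Enqvist, A. Gombani and M. Olivi, arXiv:1105.0611.
17. S. Ciulli, C. Pomponiu and I. Sabba-Stefanescu, Phys. Rep. **17**, 133 (1975).
18. V. M. Adamyan, D. Z. Arov and M. G. Krein, Math. USSR Sb. **15**, 31 (1971).
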